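# A sharp coupling threshold for oscillatory instabilities of gap breathers in a binary modulated discrete nonlinear Schrödinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discrete gap breathers (DGBs) in an infinite discrete nonlinear Schrödinger (DNLS) chain with alternating on-site potential. Gorbach and Johansson found numerically that the basic DGBs have no oscillatory instabilities in the lower half of the gap. We determine exactly when this property holds for all nodeless DGBs, a class containing the basic ones. It holds if and only if the two continuous bands of opposite Krein signature do not overlap. When they overlap, in either half of the gap, every sufficiently long and dilute train of copies of a nondegenerate DGB is oscillatorily unstable, whatever the signs of the copies. For spacing $L$, it has at least of order $L$ unstable quartets, with growth rates at least of order $1/L$. At small coupling two copies suffice, although one copy is proved to be stable.

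## 1 Introduction

Gap breathers are localized time-periodic states whose frequency lies between two linear bands. Their small perturbations can carry energy of either sign, and resonances between the two signs cause oscillatory instabilities. Such instabilities are known for Bragg solitons [2], for binary waveguide arrays [1,3], and for single- and multi-hump solitons in optical lattices [4].

For the binary DNLS chain, Gorbach and Johansson [1] followed the basic symmetric and antisymmetric DGBs numerically from the anti-continuous to the continuous limit. They concluded that in an infinite chain with hard nonlinearity these have no oscillatory instabilities in the lower half of the gap. Their explanation is that the localized modes leave the continuous bands in directions where they cannot meet the band of opposite signature. Their analytical results concern small coupling only.

Rigorous results related to this question are of other kinds. Existence of DGBs follows from variational arguments [5]. For the Soler model, the spectrum of one of the two linearized operators has been used to restrict complex eigenvalues [6]. For lattice multi-pulses, Lin's method gives the exponentially small interaction eigenvalues near zero [7]. We know of no proof of the observation in [1] at finite coupling, and of no determination of its range of validity.

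Our aim is to find this range for the class of nodeless DGBs. The answer is the band-overlap coupling $C_0$, which in [1] marks only the onset of finite-size instabilities. Up to $C_0$ we prove the observation. Beyond $C_0$ we construct, for all parameter values, exponentially localized nodeless DGBs of the infinite chain that violate it.

The instability comes from amplified scattering: a breather converts a wave of one Krein signature partly into a wave of the other. This is the mechanism of the black-hole laser [8], and it is related to the lasing of long amplifying chains [9]. The new step is to show that a nondegenerate DGB always provides both gain and feedback, so that no genericity assumption on the parameters is needed.

Sections 2 and 3 describe the model and the stability problem, and Sec. 4 constructs the breathers. The results are stated and proved in Sec. 5 and discussed in Sec. 6. The small-coupling calculation is in Appendix A.

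## 2 The model

We consider
$$
i\dot\psi_n=\lambda_n\psi_n-C(\psi_{n-1}+\psi_{n+1}-2\psi_n)+|\psi_n|^2\psi_n,\qquad \lambda_n=1+(-1)^n\delta^2,\quad n\in\mathbb Z,
$$
with $C>0$ and $m=\delta^2>0$. The linear part is $1+2C+H$, where
$$
(H\phi)_n=(-1)^nm\phi_n-C(\phi_{n-1}+\phi_{n+1}).
$$
The spectrum of $H$ is $m\le|E|\le M$, with $M=\sqrt{m^2+4C^2}$. Even sites are called light and odd sites heavy. Soft nonlinearity reduces to this case with the two halves of the gap exchanged [1].

Throughout, $K$ and $c$ denote positive constants whose values may change.

## 3 Stationary solutions and linear stability

Put $\psi_n=\phi_ne^{-i(1+2C+\alpha)t}$ with $|\alpha|<m$. The lower half of the gap is $\alpha<0$. A DGB is a nonzero real solution $\phi\in\ell^2$ of
$$
(H-\alpha)\phi+\phi^3=0. \tag{1}
$$
Every DGB decays exponentially. With
$$
u_j=(-1)^j\phi_{2j},\qquad v_j=(-1)^j\phi_{2j+1},\qquad \mu=m-\alpha,\qquad \nu=m+\alpha,
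$$
Eq. (1) becomes
$$
(\mu+u_j^2)u_j=C(v_j-v_{j-1}),\qquad (\nu-v_j^2)v_j=C(u_{j+1}-u_j). \tag{2}
$$
We call a DGB *nodeless* if $v_j>0$ for all $j$, after an overall change of sign if necessary.

**Lemma 1.** *A DGB with $v_j>-\sqrt\nu$ for all $j$ is nodeless.*

*Proof.* Otherwise $v$ has a nonpositive minimum at some $j$. There $u_j\le0\le u_{j+1}$, so $(\nu-v_j^2)v_j\ge0$. This forces $v_j=u_j=0$, and then $\phi\equiv0$. ∎

Nodelessness is therefore both an open and a closed property along any $\ell^2$-continuous branch of DGBs. In particular, the two basic DGBs of [1] are nodeless throughout their continuation in the gap.

Let $\mathcal L_0=H-\alpha+\phi^2$ and $\mathcal L_1=H-\alpha+3\phi^2$. We call $\phi$ *nondegenerate* if $\mathcal L_1$ is invertible on $\ell^2$. The eigenfrequencies $\Omega$ of small perturbations satisfy
$$
\mathcal L_0b=\Omega a,\qquad \mathcal L_1a=\Omega b. \tag{3}
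$$
In terms of $p=(a+b)/2$ and $q=(a-b)/2$, this reads
$$
(H-\alpha+2\phi^2)p+\phi^2q=\Omega p,\qquad (H-\alpha+2\phi^2)q+\phi^2p=-\Omega q. \tag{4}
$$
The non-real spectrum consists of isolated eigenvalues. The DGB is *spectrally stable* if there are none. An *oscillatory instability* is an eigenfrequency with $\Omega^2\notin\mathbb R$.

For $\Omega>0$ the continuous spectrum consists of two bands. The $p$-band $[m-\alpha,M-\alpha]$ has positive Krein signature, and the $q$-band $[m+\alpha,M+\alpha]$ has negative signature. Their interiors intersect in
$$
I=(m+|\alpha|,\;M-|\alpha|),
$$
which is nonempty exactly when
$$
C>C_0=\sqrt{m|\alpha|+\alpha^2}.
$$

## 4 Construction of breather solutions

### 4.1 A nondegenerate nodeless breather

Write $h(u)=\mu u+u^3$. Equations (2) define an area-preserving polynomial automorphism
$$
\Phi(u,v)=(u',v'),\qquad u'=u+(\nu v-v^3)/C,\qquad v'=v+h(u')/C.
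$$
The origin is a saddle with multipliers $\Lambda^{\pm1}$, where $\Lambda>1$ and $\Lambda+\Lambda^{-1}=2+\mu\nu/C^2$. DGBs are its homoclinic orbits, and nondegenerate DGBs are the transverse ones.

We use two classical theorems.

* **Ushiki [10].** If a diffeomorphism of $\mathbb R^2$ extends to a holomorphic automorphism of $\mathbb C^2$, no branch of the unstable manifold of a saddle lies in a stable manifold.
* **Moser [11].** Near a saddle with positive multipliers, an analytic area-preserving map has the form $(\xi,\eta)\mapsto(\xi e^{\gamma(\xi\eta)},\eta e^{-\gamma(\xi\eta)})$ in suitable analytic coordinates, with $\gamma$ analytic.

The passage from a finite-order crossing to a transverse one is also classical [12]. We include it because the signs of the orbit must be controlled.

**Lemma 2.** *For every $C>0$ and $|\alpha|<m$ there is a nondegenerate nodeless DGB.*

*Proof.* Parametrize the unstable manifold $W^u$ analytically by $(u(s),v(s))$, so that $\Phi$ acts as $s\mapsto\Lambda s$. Since $D\Phi(0)$ has positive entries, we may take $u'(0),v'(0)>0$.

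Suppose that $u(s)\ge0$ for all $s>0$. Along an orbit starting at small $s>0$, the sequence $v_j$ is then positive and nondecreasing. If it stays at most $\sqrt\nu$, then $u_j\ge u_0>0$, so $v_j\to\infty$. If it exceeds $\sqrt\nu$, then $u_j\to-\infty$. Both cases are contradictory.

Hence $u$ has a first sign change at some $s_0>0$. For $0<s\le s_0$,
$$
v(s)=C^{-1}\sum_{j\ge0}h\big(u(\Lambda^{-j}s)\big)>0.
$$
Equations (2) are invariant under $(u_j,v_j)\mapsto(-u_{-j},v_{-j-1})$. In the coordinates $u$ and $w=v-h(u)/(2C)$, this reversing symmetry is $(u,w)\mapsto(-u,w)$. The point with parameter $s_0$ is fixed by it, so it lies on a nodeless homoclinic orbit.

The manifolds $W^u$ and $W^s$ do not share an arc. Indeed, a common arc continues analytically as long as the parameter on $W^s$ stays finite. That parameter cannot diverge at a finite $s>0$, since a limit of $W^s$ at infinite parameter would be a fixed point. A whole branch of $W^u$ would thus lie in $W^s$, contrary to Ushiki's theorem.

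Near $s_0$, the curve $W^u$ is either a graph $w=g(u)$, or a graph $u=g(w)$ with $g$ changing sign. Its mirror image $W^s$ is then $w=g(-u)$ or $u=-g(w)$, respectively. In both cases the two curves meet with finite odd order $l$. If $l=1$, we are done.

Let $l\ge3$, and take Moser coordinates in a neighbourhood where $|v|<\sqrt\nu$. The orbit contains points $(\xi_0,0)$ and $(0,\eta_0)$, and we may assume $\xi_0,\eta_0>0$. Since $l$ is odd, $t=(\xi\eta)^{1/l}$ is a regular analytic parameter on the arc of $W^u$ through $(0,\eta_0)$ and on the arc of $W^s$ through $(\xi_0,0)$. These arcs are
$$
\big(t^l/Y(t),\,Y(t)\big)\quad\text{and}\quad\big(X(t),\,t^l/X(t)\big),\qquad X(0)=\xi_0,\quad Y(0)=\eta_0.
$$
The map preserves $t$, so the $n$-th image of the first arc meets the second when
$$
t^l-X(t)Y(t)e^{-n\gamma(t^l)}=0.
$$
For large $n$ this has a root $t_n\sim(\xi_0\eta_0\Lambda^{-n})^{1/l}$. The derivative there is $lt_n^{l-1}+O(t_n^l)\ne0$, so the intersection is transverse. The resulting orbit closely follows the original one twice and stays in the Moser neighbourhood in between. It is nodeless by Lemma 1. ∎

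### 4.2 Breather trains

**Lemma 3.** *Let $\phi$ be a nondegenerate DGB. Fix $N\ge2$ and signs $\epsilon_i=\pm1$. There is $\varkappa>0$ such that, for all large integers $L$, Eq. (1) has a solution*
$$
\phi^{(L)}_n=\sum_{i=0}^{N-1}\epsilon_i\phi_{n-2iL}+w_n,\qquad \|e^{\varkappa|n|}w\|_{\ell^2}=O(e^{-cL}).
$$
*If $\phi$ is nodeless, the signs $\epsilon_i=(-1)^{iL}$ give a nodeless solution.*

*Proof.* For small $\varkappa$, the sum has residual $O(e^{-cL})$ in the weighted norm. Let $\widetilde{\mathcal L}_1$ be the linearization at the sum. Choose cutoffs with $\sum_i\chi_i^2=1$ and gradients $O(1/L)$, where $\chi_i$ vanishes within distance $L/2$ of the other centres. Nondegeneracy gives
$$
\|\chi_if\|\le K\|\chi_i\widetilde{\mathcal L}_1f\|+O(1/L)\|f\|.
$$
Squaring and summing shows that the self-adjoint operator $\widetilde{\mathcal L}_1$ has a uniformly bounded inverse. Conjugation by the weight changes the operator by only $O(\varkappa)$. The contraction principle now gives $w$. The last assertion follows from Lemma 1. ∎

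We call $\phi^{(L)}$ an *$N$-train*.

## 5 Stability of gap breathers

**Theorem 1 (sharp threshold).** *Let $-m<\alpha<0$. All nodeless DGBs are free of oscillatory instabilities if and only if $C\le C_0$.*

**Theorem 2 (trains).** *Let $0<|\alpha|<m$ and $C>C_0$, and let $\phi$ be any nondegenerate DGB. There is $N_0$ such that, for each $N\ge N_0$, some $c>0$ has the following property. For all sufficiently large $L$ and all signs, the $N$-train has at least $cL$ distinct eigenfrequencies with*
$$
\operatorname{Re}\Omega\in I,\qquad \operatorname{Im}\Omega\ge c/L.
$$

**Theorem 3 (pairs).** *There is $c_1>0$ such that, if $\alpha<0$ and $C_0<C<c_1m$, the symmetric single-site DGB is spectrally stable, while Theorem 2 holds for it with $N_0=2$.*

The "only if" part of Theorem 1 follows from Theorem 2 and Lemmas 2 and 3. We first prove the "if" part.

### 5.1 Separated bands

Let $\phi$ be nodeless. We claim that
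$$
\operatorname{spec}\mathcal L_0\subset[-M-\alpha,\,0]\cup[\mu,\infty). \tag{5}
$$
The lower bound follows from $\mathcal L_0\ge H-\alpha$. For $0\le\lambda<\mu$, the light-site block of $\mathcal L_0-\lambda$ is invertible. In the staggered variables, its Schur complement is
$$
\mathcal S_\lambda=v^2-\nu-\lambda-C^2\partial^*(\mu+u^2-\lambda)^{-1}\partial,\qquad(\partial g)_j=g_j-g_{j-1}.
$$
By (2), $\mathcal S_0v=0$. Summation by parts gives, for finitely supported $g$,
$$
\langle g,\mathcal S_0g\rangle=-C^2\sum_j\frac{v_jv_{j-1}}{\mu+u_j^2}\left|\frac{g_j}{v_j}-\frac{g_{j-1}}{v_{j-1}}\right|^2\le0.
$$
Hence $\mathcal S_\lambda\le\mathcal S_0-\lambda\le-\lambda$ is invertible for $0<\lambda<\mu$. This proves (5).

For $\alpha<0$, the condition $C\le C_0$ is equivalent to $M+\alpha\le\mu$. By (5), it implies
$$
\mathcal L_0(\mathcal L_0^2-\mu^2)\ge0.
$$
Suppose that (3) has a nonzero solution with $\Omega^2\notin\mathbb R$. The product of the real numbers $\langle b,\mathcal L_0b\rangle$ and $\langle a,\mathcal L_1a\rangle$ equals $\Omega^2|\langle a,b\rangle|^2$. So $\langle a,b\rangle=0$, and both numbers vanish. Using $a=\mathcal L_0b/\Omega$, we obtain
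$$
0=\langle a,\mathcal L_1a\rangle=2\|\phi a\|^2+|\Omega|^{-2}\langle b,\mathcal L_0(\mathcal L_0^2-\mu^2)b\rangle.
$$
Both terms are nonnegative, so $\phi a=0$ and $\mathcal L_0^2a=\mu^2a$. Then $\Omega^2a=\mathcal L_0\mathcal L_1a=\mu^2a$. This forces $a=b=0$, a contradiction. ∎

### 5.2 Overlapping bands: scattering by one breather

From now on $\alpha\ne0$, $C>C_0$, and $\phi$ is nondegenerate. Write (4) as
$$
Y_{j+1}=A_jY_j,\qquad Y_j=(p_{2j},p_{2j+1},q_{2j},q_{2j+1})^T.
$$
The matrix $A_j$ is invertible, and polynomial in $\Omega$, $\phi_{2j+1}^2$ and $\phi_{2j+2}^2$. Let $A$ be its value at $\phi=0$.

For the channels $\sigma=p,q$, put $E_p=\alpha+\Omega$ and $E_q=\alpha-\Omega$. The eigenvalues of $A$ are $z_\sigma^{\pm1}$, where
$$
z_\sigma+z_\sigma^{-1}=(E_\sigma^2-m^2)/C^2-2,\qquad |z_\sigma|<1\ \text{ for }\operatorname{Im}\Omega>0.
$$
Let $e_\sigma$ and $\hat e_\sigma$ be the eigenvectors for $z_\sigma$ and $z_\sigma^{-1}$, supported in channel $\sigma$, with entries $\big(C(1+z_\sigma^{\mp1})/(m-E_\sigma),\,1\big)$. All these quantities are analytic on a connected domain $\mathcal D$ consisting of the upper half-plane, a neighbourhood of $I$, and a small disc about $0$.

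On $I$ we have $z_\sigma=e^{ik_\sigma}$, with $\sin k_\sigma<0$ and
$$
k_\sigma'(\Omega)=\frac{2|E_\sigma|}{\sqrt{(E_\sigma^2-m^2)(M^2-E_\sigma^2)}}>0.
$$
Exactly one of these two derivatives diverges at the left endpoint of $I$. Thus $k_p'/k_q'$ is a nonconstant analytic function.

For $\Omega$ near $I$, every solution satisfies
$$
Y_j\sim\sum_\sigma\big(f_\sigma^\pm z_\sigma^je_\sigma+g_\sigma^\pm z_\sigma^{-j}\hat e_\sigma\big),\qquad j\to\pm\infty.
$$
The $f$ are right-moving and the $g$ left-moving amplitudes. They are related by the analytic transfer matrix
$$
\binom{f^+}{g^+}=T\binom{f^-}{g^-},\qquad T=\prod_{j\in\mathbb Z}\big(1+A^{-j-1}(A_j-A)A^j\big). \tag{6}
$$
Here larger $j$ stand to the left, and the basis is $(e_p,e_q,\hat e_p,\hat e_q)$. Divide $T$ into $2\times2$ blocks and put $d=\det T_{22}$. A zero of $d$ with $\operatorname{Im}\Omega>0$ is an eigenfrequency.

Where $d\ne0$, consider solutions with no incoming $q$-wave, that is, $f_q^-=g_q^+=0$. They define a $2\times2$ scattering matrix by
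$$
\binom{g_p^-}{f_p^+}=S\binom{f_p^-}{g_p^+},\qquad S=\begin{pmatrix}r&t'\\t&r'\end{pmatrix}.
$$
In particular, $r'=(T_{12}T_{22}^{-1})_{pp}$.

For real $\Omega$, the current $\operatorname{Im}(\bar p_np_{n+1}+\bar q_nq_{n+1})$ does not depend on $n$. A right-moving wave of unit amplitude carries the current $C\sin k_\sigma/(m-E_\sigma)$. This is a positive number $J_p$ in channel $p$ and a negative number $-J_q$ in channel $q$. Left-moving waves carry the opposite currents. Therefore
$$
|g_p^-|^2+|f_p^+|^2=|f_p^-|^2+|g_p^+|^2+\frac{J_q}{J_p}\big(|g_q^-|^2+|f_q^+|^2\big). \tag{7}
$$
It follows that $S^*S\ge1$. Moreover, $|\det S|>1$ whenever some incident $p$-wave produces a $q$-wave.

**Lemma 4 (gain and feedback).** *Outside a discrete subset of $I$,*
$$
d\ne0,\qquad rr'\ne0,\qquad|\det S|>1.
$$

*Proof.* An incident $p$-wave from the right gives $g_q^-=-(T_{22})_{qp}/d$. It thus suffices to show that none of $d$, $(T_{22})_{qp}$, $r'$ and $r$ vanishes identically. We continue them to $\Omega=0$, where $z_p=z_q=z_0:=-1/\Lambda$.

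*Step 1: continuation.* The stable manifold of the odd map $\Phi$ has an odd analytic parametrization. For large $j$ it follows that
$$
A_j=A+\sum_{l\ge1}A^{(l)}z_0^{2lj},\qquad\|A^{(l)}\|\le K^l,
$$
locally uniformly in $\Omega$. Define the Frobenius series
$$
\mathcal Y_j(w,e)=w^j\sum_{k\ge0}Y^{(k)}z_0^{2kj},\qquad Y^{(0)}=e,\qquad (wz_0^{2k}-A)Y^{(k)}=\sum_{l=1}^kA^{(l)}Y^{(k-l)}\quad(k\ge1).
$$
It solves the recurrence if $Ae=we$.

For $w=z_\sigma^{\pm1}$, the matrices $wz_0^{2k}-A$ are invertible on $I$ and tend to $-A$ as $k\to\infty$. Locally, only finitely many of them produce poles. Once these are cleared, induction gives $|Y^{(k)}|\le K^k$, so the series converges for large $j$. Thus
$$
F_\sigma^+=\mathcal Y(z_\sigma,e_\sigma),\qquad G_\sigma^+=\mathcal Y(z_\sigma^{-1},\hat e_\sigma)
$$
extend to all $j$ and are meromorphic on $\mathcal D$. The same construction gives $F^-$ and $G^-$ at $-\infty$. Hence $T$ is meromorphic on $\mathcal D$, and
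$$
G^-=F^+T_{12}+G^+T_{22}.
$$
Outside a discrete set, zeros of $d$ in the upper half-plane are eigenvalues of a bounded operator. Therefore $d\not\equiv0$.

*Step 2: singularities at $\Omega=0$.* The decaying solutions $F^+$ and $G^-$ are analytic there, because $z_0^{2k+1}\ne z_0^{\pm1}$ for $k\ge1$. For $G_\sigma^+$, only the step $k=1$ is resonant. The singular part of $Y^{(1)}$ is $\sum_\tau\Gamma_{\tau\sigma}e_\tau$, where
$$
\Gamma_{\tau\sigma}=\frac{c_{\tau\sigma}(\Omega)}{z_0^2/z_\sigma-z_\tau}
$$
and $c_{\tau\sigma}$ is analytic. It contributes $\sum_\tau\Gamma_{\tau\sigma}\mathcal Y(z_0^2/z_\sigma,e_\tau)$ to the series. Each term differs from $\Gamma_{\tau\sigma}F_\tau^+$ by an analytic difference quotient. Hence
$$
G^+=\widetilde G+F^+\Gamma,
$$
where $\widetilde G$ is analytic at $0$ and $\widetilde G_\sigma\sim z_0^{-j}\hat e_\sigma$ there. Since $\alpha\ne0$, we have $z_p'(0)\ne0$, so $\Gamma_{pp}$ has at most a simple pole.

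Now $(F^+,\widetilde G)$ is an analytic fundamental system near $0$, and
$$
G^-=F^+B+\widetilde GT_{22},\qquad B=T_{12}+\Gamma T_{22}.
$$
Thus $B$ and $T_{22}$ are analytic at $0$.

*Step 3: values at $\Omega=0$.* Put $\mathbf a=(1,1)^T$ and $\mathbf b=(1,-1)^T$. At $\Omega=0$, the solution $G^-\mathbf b$ has $p=-q$, solves $\mathcal L_0p=0$, and decays at $-\infty$. It is therefore a multiple of $(\phi,-\phi)$ and decays at $+\infty$ too. So
$$
T_{22}(0)\mathbf b=0,\qquad B(0)\mathbf b=\beta\mathbf b,\qquad\beta\ne0.
$$
The solution $G^-\mathbf a$ has $p=q$ and solves $\mathcal L_1p=0$. By nondegeneracy it grows at $+\infty$, so $T_{22}(0)\mathbf a=\beta_1\mathbf a$ with $\beta_1\ne0$. Consequently
$$
T_{22}(0)=\tfrac12\beta_1\mathbf a\mathbf a^T,\qquad \operatorname{adj}T_{22}(0)=\tfrac12\beta_1\mathbf b\mathbf b^T.
$$
In particular, $(T_{22})_{qp}\not\equiv0$.

The symmetry $(p,q,\Omega)\mapsto(q,p,-\Omega)$ makes $d$ even, so $d=O(\Omega^2)$. In the formula
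$$
r'=\frac{(B\operatorname{adj}T_{22})_{pp}}{d}-\Gamma_{pp},
$$
the numerator equals $\beta\beta_1/2\ne0$ at $\Omega=0$. Thus $r'$ has a pole of order at least two, and $r'\not\equiv0$. The same argument applied to $\phi_{-n}$ gives $r\not\equiv0$. ∎

### 5.3 Instability of trains

We show that the conclusion of Theorem 2 holds whenever, at some point of $I$ with $d\ne0$,
$$
|rr'|\,|\det S|^{N-2}>1. \tag{8}
$$
By Lemma 4, this condition is met for all large $N$. It is an open condition, so we may assume that it holds at a point $\Omega_0$ where $k_p'/k_q'$ is irrational.

*Step 1: reduction to a polynomial.* Let $\Omega$ be near $\Omega_0$ with $|\operatorname{Im}\Omega|\le K/L$. Then $\|A^j\|\le Ke^{K|j|/L}$. By Lemma 3, the terms in the product (6) for the train have a uniformly bounded sum of norms. Replacing $(\phi^{(L)})^2$ by $N$ disjoint truncated copies of $\phi^2$ changes these terms by $o(1)$ in total norm. Therefore, uniformly,
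$$
T^{(L)}=A^{-(N-1)L}\,T\,(A^LT)^{N-1}+o(1).
$$
The signs $\epsilon_i$ have dropped out.

Put $x=z_p^L$ and $y=z_q^L$, so that $A^L=\operatorname{diag}(x,y,x^{-1},y^{-1})$. Then
$$
d^{-N}\det T^{(L)}_{22}=\mathcal P(x,y)+o(1),\qquad \mathcal P=d^{-N}(xy)^{N-1}\det\big[T(A^LT)^{N-1}\big]_{22}. \tag{9}
$$

Expand the determinant by the Cauchy–Binet formula. Each factor $A^L$, multiplied by $xy$, contributes a monomial. This monomial is $1$ for the index pair $\mathsf o=\{g_p,g_q\}$ and $x^2$ for $\mathsf e=\{f_p,g_q\}$. For the other four pairs it is divisible by $y$. So $\mathcal P$ is a polynomial with $\mathcal P(0,0)=1$.

Eliminating $g_q^-$ from (6) with $f_q^-=g_q^+=0$ identifies the relevant minors of $T$:
$$
T[\mathsf o,\mathsf e]=-dr,\qquad T[\mathsf e,\mathsf o]=dr',\qquad T[\mathsf e,\mathsf e]=-d\det S.
$$
The leading coefficient of $\mathcal P(x,0)$ is therefore $-rr'(-\det S)^{N-2}$.

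Now freeze the coefficients of $\mathcal P$, and the derivatives $k_\sigma'$, at $\Omega_0$. By (8), the product of the roots of $\mathcal P(x,0)$ has modulus less than one. So one root lies in $|x|<1$.

*Step 2: a zero on a torus.* We use a standard argument for polynomials on the bidisc [13]. We claim that, for some $\eta>0$, $\mathcal P$ has a zero with
$$
|x|=e^{-k_p'\eta},\qquad|y|=e^{-k_q'\eta}.
$$
Suppose not. For $|x|=e^{-k_p'\eta}$, the number of zeros of $\mathcal P(x,\cdot)$ in $|y|<e^{-k_q'\eta}$ is then independent of $x$ and $\eta$. This number is zero for large $\eta$, since $\mathcal P(0,0)=1$. Hence $\mathcal P(x,0)\ne0$ for all $|x|<1$, contradicting Step 1.

*Step 3: eigenfrequencies.* For $\theta$ on the two-dimensional torus, define
$$
\Xi_\theta(\zeta)=\mathcal P\big(e^{i\theta_p+ik_p'\zeta},\,e^{i\theta_q+ik_q'\zeta}\big).
$$
By Step 2, $\Xi_{\theta^*}(i\eta)=0$ for some $\theta^*$. This function is not identically zero, since it tends to $1$ as $\operatorname{Im}\zeta\to\infty$. Choose a circle about $i\eta$, of radius less than $\eta/2$, on which $|\Xi_{\theta^*}|\ge2\varepsilon>0$. Choose a neighbourhood $U$ of $\theta^*$ such that $|\Xi_\theta-\Xi_{\theta^*}|<\varepsilon$ on this circle for $\theta\in U$.

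The flow $\theta\mapsto\theta+\tau(k_p',k_q')$ is minimal, because its slope is irrational. By compactness there is $\tau_0$ such that every $\theta$ enters $U$ at some time $\tau\in[0,\tau_0]$. A shift of $\theta$ along this flow is the same as the real shift $\zeta\mapsto\zeta+\tau$.

Take a real $\Omega_1$ near $\Omega_0$, and put
$$
\theta_\sigma=Lk_\sigma(\Omega_1),\qquad\Omega=\Omega_1+\zeta/L.
$$
For bounded $\zeta$, the left side of (9) equals $\Xi_\theta(\zeta)+O(|\Omega_1-\Omega_0|)+o(1)$, uniformly. The error is less than $\varepsilon$ when $L$ is large and $\Omega_1$ lies in a fixed small interval about $\Omega_0$.

Rouché's theorem on the circle shifted by $\tau$ gives an eigenfrequency with
$$
|\Omega-\Omega_1|\le\frac{\tau_0+2\eta}{L},\qquad\operatorname{Im}\Omega\ge\frac{\eta}{2L}.
$$
Letting $\Omega_1$ range over the interval gives at least $cL$ distinct eigenfrequencies. This proves Theorem 2 and completes the proof of Theorem 1. ∎

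### 5.4 Instability of pairs

For $\alpha<0$, the left endpoint of $I$ is the edge $\Omega=\mu$ of the $p$-band. It lies in the interior of the $q$-band. As in Wigner's threshold law [14], the transmitted $p$-current vanishes at this edge, while the emitted $q$-current need not.

**Lemma 5.** *Let $\alpha<0$. Suppose that at $\Omega=\mu$ the recurrence (4) has no nonzero solution with $q_n\to0$ at both ends. Then Theorem 2 holds with $N_0=2$.*

*Proof.* Suppose that $|r'|\le1$ along a sequence $\Omega\downarrow\mu$ with $d\ne0$. Take the solutions whose only incoming wave is a $p$-wave from the right. Normalize them by $|Y_0|=1$, and pass to a convergent subsequence.

We have $\|A^j\|\le K(1+|j|)$ uniformly up to $\Omega=\mu$. Hence the free solutions approached at $\pm\infty$ stay bounded at $j=0$ and converge.

The transmitted $p$-wave is a single Bloch wave whose heavy-to-light amplitude ratio tends to zero. Its current $J_p|g_p^-|^2$ therefore tends to zero. By (7) and $|r'|\le1$,
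$$
J_q\big(|g_q^-|^2+|f_q^+|^2\big)\le J_p|g_p^-|^2\to0.
$$
Since $J_q$ has a positive limit, the limiting solution has $q_n\to0$ at both ends. This contradicts the hypothesis.

So $|r'|>1$ near $\mu$, and likewise $|r|>1$. Since $|\det S|\ge1$, condition (8) holds for every $N\ge2$. ∎

Appendix A verifies the hypothesis of Lemma 5 at small coupling and proves the stability of the single breather. Together these give Theorem 3.

## 6 Conclusions

In the open lower half of the gap, all nodeless DGBs are free of oscillatory instabilities exactly when
$$
C^2\le|\alpha|\,(\delta^2+|\alpha|).
$$
In this region the observation of [1] is now proved, for the two basic DGBs and for all nodeless multi-breathers. For $C<c_1\delta^2$, Theorems 1 and 3 prove it for the symmetric DGB throughout the lower half.

Beyond the threshold, the ordering of the band edges does not protect a general DGB. Long dilute trains are unstable for every choice of signs. Their growth rates are at least of order $1/L$, far larger than the exponentially small interaction eigenvalues. An analysis of those eigenvalues alone therefore cannot establish their stability.

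These results do not contradict the single-breather computations of [1]. Whether the two basic DGBs themselves remain free of oscillatory instabilities for all $C>C_0$ is not settled here. The exact gap centre, where the two channels have the same dispersion, is also left open.

## Appendix A. The symmetric breather at small $C$

Rescale so that $m=1$. The conditions $\alpha<0$ and $C>C_0$ imply $\bar\alpha:=-\alpha/C^2\in(0,1)$. All estimates below are uniform for $\bar\alpha\in[0,1]$.

The implicit function theorem at $C=\alpha=0$ gives a nondegenerate DGB centred at $n=1$. By (1),
$$
v_0=1+O(C^2),\qquad u_0=-u_1=C+O(C^3),\qquad|\phi_n|\le(KC)^{|n-1|}\quad(n\ne1).
$$

**Location of the spectrum.** At $C=\alpha=0$, the spectrum of (4) is $\{0,\pm1\}$, and $0$ has algebraic multiplicity two. For small $C$, the Jordan chain $(a,b)=(0,\phi)$, $(\mathcal L_1^{-1}\phi,0)$ exhausts this multiplicity. By symmetry, only eigenfrequencies near $1$ need to be considered.

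For $\Omega$ near $1$, the block of (4) acting on $p_{\rm odd}$, $q_{\rm even}$ and $q_1$ is uniformly invertible. These components are therefore $O(C)$ relative to the others. The remaining equations then give $\Omega=1+C^2\omega$ with $\omega$ bounded.

**The limiting system.** Put
$$
(p_{2j},\,p_{2j+1},\,q_{2j+1},\,q_{2j})=(-1)^j\big(P_j,\;C\tilde P_j,\;CQ_j,\;C^2\tilde Q_j\big).
$$
Then (4) becomes
$$
\begin{aligned}
(\bar\alpha-\omega+2u_j^2/C^2)P_j+u_j^2\tilde Q_j&=\tilde P_j-\tilde P_{j-1},\\
(\mu+\Omega+2u_j^2)\tilde Q_j+(u_j^2/C^2)P_j&=Q_j-Q_{j-1},\\
(\nu+\Omega-2v_j^2)\tilde P_j-v_j^2Q_j&=P_{j+1}-P_j,\\
-\big(C^2(\bar\alpha+\omega)+2v_j^2\big)Q_j-v_j^2\tilde P_j&=C^2(\tilde Q_{j+1}-\tilde Q_j).
\end{aligned}
$$
Divide the last equation by $C^2$ when $j\ne0$. Let $\chi_j=1$ for $j=0,1$, and $\chi_j=0$ otherwise. The limit $C\to0$ is
$$
(\bar\alpha-\omega+2\chi_j)P_j=\tilde P_j-\tilde P_{j-1},\qquad 2\tilde Q_j+\chi_jP_j=Q_j-Q_{j-1}, \tag{A1}
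$$
$$
2\tilde P_j=P_{j+1}-P_j,\qquad-(\bar\alpha+\omega)Q_j=\tilde Q_{j+1}-\tilde Q_j\qquad(j\ne0), \tag{A2}
$$
$$
-Q_0=P_1-P_0,\qquad\tilde P_0=-2Q_0. \tag{A3}
$$

For $j\ge1$, the one-step matrix for $(P_j,\tilde Q_j,\tilde P_j,Q_j)$ differs from the free one by $O((KC)^{2j})$. The free matrix and its inverse are bounded. The convergent product in (6) then shows that each solution differs from a free solution on $j\ge1$ by $O((KC)^{2j})$ times the size of its data at $j=1$. The mirror statement holds on the left.

We normalize solutions so that the largest of the ten rescaled values on the sites $-1\le n\le3$ has modulus one. Any sequence of solutions with $C\to0$ and $\omega$ bounded then has a subsequence converging to a nonzero solution of (A1)–(A3).

**Stability of one breather.** Suppose that non-real eigenfrequencies exist along a sequence $C\to0$. The free tails of the eigenvectors decay. The limit therefore has geometric tails in $P$ and $Q$, with ratios $z$ and $\tilde z$ of modulus at most one, where
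$$
z+z^{-1}-2=2(\bar\alpha-\omega),\qquad\tilde z+\tilde z^{-1}-2=-2(\bar\alpha+\omega).
$$
If $P\equiv0$, then $Q_0=0$ and the geometric $Q$-tails extend to $j=0$. The whole solution would then vanish. So $P\not\equiv0$.

The first equation of (A1) at $j=0,1$, together with (A2) and (A3), gives
$$
(z^{-1}+3)P_1=-4(P_1-P_0),\qquad(z^{-1}+3)P_0=4(P_1-P_0).
$$
Thus $z=-1/3$ or $z=-1/11$, and
$$
\omega=\bar\alpha+\tfrac83\qquad\text{or}\qquad\omega=\bar\alpha+\tfrac{72}{11}.
$$
Both values lie above the limiting $q$-band $[-\bar\alpha,2-\bar\alpha]$. The $Q$-tails therefore decay uniformly. Hence $\|q\|=O(C)$, while $\|p\|$ is bounded below.

By (4), however, $\Omega(\|p\|^2-\|q\|^2)$ is real, so a non-real $\Omega$ requires $\|p\|=\|q\|$. This contradiction proves spectral stability for small $C$.

**The hypothesis of Lemma 5.** Suppose that it fails along a sequence $C\to0$. Then $\omega=\bar\alpha$. The free $q$-tails vanish, since $\mu$ lies inside the $q$-band. In the limit,
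$$
Q_{-1}=\tilde Q_0=\tilde Q_1=Q_1=0.
$$
The second equation of (A1) at $j=0,1$ gives $P_0=Q_0$ and $P_1=-Q_0$. Then (A3) gives $Q_0=0$, so $P_0=P_1=\tilde P_0=0$. The first equation of (A1) gives $\tilde P_{\pm1}=0$.

All ten values vanish, contradicting the normalization. This completes the proof of Theorem 3. ∎
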